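\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{label=(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ML}{\mathcal{ML}}
\newcommand{\Lg}{\mathcal{L}}
\newcommand{\Prop}{\mathsf{Prop}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\ind}{\mathrel{\perp\!\!\!\perp}}
\newcommand{\vs}{\vee_{\!s}}
\newcommand{\Ds}{\Diamond_s}
\newcommand{\hk}{\hookrightarrow}
\newcommand{\bn}{{\sim}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sbb}{\mathsf{b}}
\newcommand{\scc}{\mathsf{c}}
\newcommand{\spp}{\mathsf{p}}
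\newcommand{\st}{\mathsf{t}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sy}{\mathsf{y}}
\newcommand{\sz}{\mathsf{z}}
\newcommand{\tset}[1]{\Vert #1\Vert}
\newcommand{\unf}[2]{#1\langle #2\rangle}
\newcommand{\NE}{\mathsf{NE}}
\newcommand{\One}{\mathsf{One}}
\newcommand{\Two}{\mathsf{Two}}
\newcommand{\Same}{\mathsf{Same}}
\newcommand{\Adj}{\mathsf{Adj}}

\title{Axiomatizing modal logics with arbitrary dependency atoms\\ in lax and strict team semantics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a strongly complete natural deduction system and a cut-free sequent calculus for team-based modal logic with any collection of dependency atoms, over any normal modal logic, in both lax and strict semantics. This extends the completeness theorem of Anttila, H\"aggblom and Yang for lax modal inclusion logic. In particular, modal independence logic, propositional independence logic and strict modal inclusion logic are each axiomatized in their own language. We also show that the result cannot be extended to Boolean negation: with strict disjunction, validity is then not even arithmetical.
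\end{abstract}

\section{Introduction}

This article gives complete proof systems for the logics obtained by adding dependency atoms to the basic modal language. The atoms can be chosen freely, the underlying normal modal logic is arbitrary, and the connectives may have their lax or their strict meaning.

Dependency atoms belong to \emph{team semantics}, which goes back to Hodges \cite{hodges97} and to V\"a\"an\"anen's dependence logic \cite{vaananen07}. In the modal version \cite{vaananen08}, a formula is evaluated at a set of worlds, called a \emph{team}, and an atom constrains the rows of truth values that occur in the team. Suppose that the worlds of a nonempty team are patient records. The \emph{inclusion atom} \cite{galliani12} $\top\subseteq\mathtt{fever}$ says that some patient has a fever. The \emph{independence atom} \cite{gv13} $\mathtt{fever}\ind\mathtt{cough}$ says that every fever status that occurs is found together with every cough status that occurs. Neither atom is preserved under subteams. For such atoms it matters whether a disjunction may split a team into overlapping parts, and whether a diamond may choose several successors for one world. \emph{Lax} semantics allows both, and \emph{strict} semantics allows neither.

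Modal dependence logic was axiomatized in \cite{sv15,yang17}. Anttila, H\"aggblom and Yang \cite{ahy}, building on the propositional system of Yang \cite{yang22}, axiomatized lax modal inclusion logic $\ML(\subseteq)$ over the basic modal logic $\K$. Their proof uses a normal form which describes teams up to bisimulation \cite{hs15}. Independence atoms do not provide such a normal form, and the concluding section of \cite{ahy} lists the axiomatization of modal independence logic \cite{kmsv17} and of propositional independence logic as open. Complete systems are known for larger languages, with a nonemptiness atom in the propositional case \cite{yv17} or with Boolean negation \cite{luck18}, but their derivations use the added vocabulary. The normal form is also unavailable in strict semantics, where bisimulation invariance fails \cite[Section 3]{ahy}. We know of no earlier axiomatization of strict modal inclusion logic. Finally, \cite{ahy} asks for sequent calculi. The recent calculi of \cite{aiy25,bgmy26} treat downward closed propositional logics.

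We deal with these questions together. For every choice of atoms, of lax or strict connectives, and of a normal modal logic $\Lambda$, we obtain a sound and strongly complete natural deduction system (Theorem~\ref{thm:nd}) and a cut-free sequent calculus (Theorem~\ref{thm:seq}). Completeness is with respect to the differentiated general frames for $\Lambda$. It holds with respect to Kripke frames whenever $\Lambda$ is canonical, and in the lax case whenever it holds for $\Lambda$ itself (Theorem~\ref{thm:kripke}). Derivations stay inside the language being axiomatized, with one exception: if the language has the strict diamond but lacks the atoms $\top\subseteq\alpha$, then these atoms are used as auxiliary symbols. The exception affects neither the usual, lax, independence logics nor strict $\ML(\subseteq)$.

Two further results mark the limits of the theorem. In strict semantics, canonicity cannot be replaced by the finite model property (Proposition~\ref{prop:fmp}). And once Boolean negation is added to strict disjunction, no effective axiomatization exists (Theorem~\ref{thm:neg}), although the lax logic with Boolean negation is axiomatizable and decidable \cite{luck18,luck19}.

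The method is to read disjunctions and diamonds as existential quantifiers over sets of worlds. Their elimination rules name the sets by fresh propositional symbols, and their introduction rules supply classical formulas as witnesses. Completeness then takes the form of Herbrand's theorem, and no description of teams up to bisimulation is needed. Several ingredients have precedents. The link between splitting and propositional quantification is studied in \cite{hklv16}, and the labelled rules of \cite{bgmy26} split a team by means of fresh labels. Rules acting inside a formula are used in \cite{yv17,aiy25}. The reduction of lax formulas to Boolean combinations of classical ones is due to \cite{kmsv15,luck18}. Our Lemma~\ref{lem:sandwich} is related to Galliani's arguments for upward closed atoms \cite{galliani15}.

Section~\ref{sec:prelim} fixes the languages and their semantics. Section~\ref{sec:nf} proves a normal form theorem, and Section~\ref{sec:ax} presents the proof systems and proves them complete. Section~\ref{sec:neg} treats decidability and Boolean negation, and Section~\ref{sec:concl} lists what remains open.

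\section{Preliminaries}\label{sec:prelim}

Let $\Prop$ be a countably infinite set of propositional symbols. \emph{Classical formulas} are built from these symbols and $\bot$ with $\neg,\wedge,\vee,\Diamond,\Box$, and $\top$ and $\to$ are the usual abbreviations. The letters $\alpha,\beta,\gamma,\tau$ stand for classical formulas, and $\sa,\sbb,\scc,\st$ for finite sequences of them. Put $\alpha^\top:=\alpha$ and $\alpha^\bot:=\neg\alpha$. For $\sa=\alpha_1\dots\alpha_n$, $\sx\in\{\top,\bot\}^n$ and $X\subseteq\{\top,\bot\}^n$, put
\[
\sa^{\sx}:=\alpha_1^{x_1}\wedge\dots\wedge\alpha_n^{x_n},\qquad \sa^X:=\bigvee_{\sx\in X}\sa^{\sx},
\]
where $\bigwedge\emptyset=\top$ and $\bigvee\emptyset=\bot$.

\begin{definition}
An $n$-ary \emph{dependency notion} is a family $D$ of subsets of $\{\top,\bot\}^n$. If $\sa$ has length $n$, then $D(\sa)$ is a \emph{(dependency) atom}. Formulas are given by
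\[
\phi::=\alpha\mid D(\sa)\mid\phi\wedge\phi\mid\phi\vee\phi\mid\phi\vs\phi\mid\Diamond\phi\mid\Ds\phi\mid\Box\phi .
\]
A \emph{language} $\Lg$ is obtained by choosing a set of atoms closed under permutations of $\Prop$, at least one of $\vee,\vs$, and at least one of $\Diamond,\Ds$. It is \emph{lax} if it uses neither $\vs$ nor $\Ds$.
\end{definition}

In a model $M=(W,R,V)$, we write $\tset\alpha$ for the ordinary truth set of $\alpha$. For a team $T\subseteq W$, let $T|\alpha:=T\cap\tset\alpha$, and let $R[T]$ be the set of successors of worlds in $T$. We say that $T$ \emph{meets} $\alpha$ if $T|\alpha\neq\emptyset$, and we put $\sa[T]:=\{\sx\mid T\text{ meets }\sa^\sx\}$. A \emph{successor team} of $T$ is a set $S\subseteq R[T]$ in which every world of $T$ has a successor. A \emph{successor function} on $T$ is a map $f:T\to W$ with $wRf(w)$ for all $w\in T$.

\begin{definition}
The relation $M,T\models\phi$, or $T\models\phi$ for short, is defined by:
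\begin{align*}
T&\models\alpha &&\iff T\subseteq\tset\alpha,\\
T&\models D(\sa) &&\iff \sa[T]\in D,\\
T&\models\phi\wedge\psi &&\iff T\models\phi\text{ and }T\models\psi,\\
T&\models\phi\vee\psi &&\iff T_1\models\phi\text{ and }T_2\models\psi\text{ for some }T_1,T_2\text{ with }T_1\cup T_2=T,\\
T&\models\phi\vs\psi &&\iff T_1\models\phi\text{ and }T_2\models\psi\text{ for some disjoint }T_1,T_2\text{ with }T_1\cup T_2=T,\\
T&\models\Diamond\phi &&\iff S\models\phi\text{ for some successor team }S\text{ of }T,\\
T&\models\Ds\phi &&\iff f[T]\models\phi\text{ for some successor function }f\text{ on }T,\\
T&\models\Box\phi &&\iff R[T]\models\phi .
\end{align*}
\end{definition}

On formulas without dependency atoms, the lax and the strict clauses both agree with the first clause. We count all such formulas as classical and do not distinguish the two kinds of connectives in them.

The familiar atoms are instances of $D(\sa)$. The two that we treat by name are inclusion and (conditional) independence:
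\begin{align*}
T\models\sa\subseteq\sbb&\iff\sa[T]\subseteq\sbb[T],\\
T\models\sa\ind_\scc\sbb&\iff\sz\sx\in(\scc\sa)[T]\text{ and }\sz\sy\in(\scc\sbb)[T]\text{ always imply }\sz\sx\sy\in(\scc\sa\sbb)[T].
\end{align*}
Dependence, exclusion, anonymity and nonemptiness atoms are further instances. No closure property is assumed, not even the empty team property. A language may restrict the arguments of its atoms to propositional symbols. If formulas are required to be in negation normal form, $\neg\alpha$ is to be read as an abbreviation.

Everything up to Remark~\ref{rem:macro} also applies to \emph{propositional} languages: delete whatever mentions a modality, and let $\Lambda$ below be classical propositional logic. A team is then a set of valuations on any superset of the symbols in use.

We recall some standard modal logic \cite{brv}. A \emph{general frame} $(W,R,\mathcal A)$ carries a Boolean algebra $\mathcal A$ of \emph{admissible} subsets of $W$, closed under taking $R$-preimages. It is \emph{differentiated} if any two distinct worlds are separated by an admissible set. A Kripke frame is the special case $\mathcal A=\mathcal P(W)$. From now on $\Lambda$ is a consistent normal modal logic.

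\begin{definition}
A \emph{$\Lambda$-model} is a model with an admissible valuation on a differentiated general frame that validates $\Lambda$. For sets of formulas $\Gamma,\Delta$, we write $\Gamma\models_\Lambda\Delta$ if every team of a $\Lambda$-model that satisfies all members of $\Gamma$ satisfies some member of $\Delta$. We write $\Gamma\models^{\mathrm{Kr}}_\Lambda\Delta$ if this holds for models on Kripke frames validating $\Lambda$.
\end{definition}

Thus $\models^{\mathrm{Kr}}_{\K}$ is the usual entailment relation of team semantics. The canonical model $M_\Lambda$ consists of the maximal $\Lambda$-consistent sets. It is a $\Lambda$-model when the admissible sets are taken to be the truth sets of classical formulas. The logic $\Lambda$ is \emph{canonical} if the underlying Kripke frame of $M_\Lambda$ validates $\Lambda$. Examples are $\K$, $\mathbf{S4}$, $\mathbf{S5}$ and all Sahlqvist logics.

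A \emph{$\Lambda$-theory} is a set $\Theta$ of classical formulas, possibly inconsistent, that contains $\beta$ whenever $\alpha_1,\dots,\alpha_n\in\Theta$ and $\bigwedge_i\alpha_i\to\beta\in\Lambda$, where $n\geq0$. Let $T_\Theta$ be the team of all worlds of $M_\Lambda$ that include $\Theta$. By Lindenbaum's lemma and the truth lemma,
\begin{equation}\label{eq:theory}
M_\Lambda,T_\Theta\models\alpha\iff\alpha\in\Theta .
\end{equation}

\section{Unfoldings and normal forms}\label{sec:nf}

In this section we show how to replace disjunctions and diamonds by explicit witnesses. We use the restriction operator of \cite{galliani15,luck19},
\[
\alpha\hk\phi:=\neg\alpha\vee(\alpha\wedge\phi),\qquad\text{for which}\qquad T\models\alpha\hk\phi\iff T|\alpha\models\phi .
\]
The split here is necessarily disjoint, so a language without $\vee$ can use $\vs$ instead.

A \emph{positive context} $\Phi$ is a formula with a single hole, which lies neither under a negation nor inside an atom. We write $\Phi\{\phi\}$ for the result of filling the hole with $\phi$. The \emph{simple contexts} are given by
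\[
C::=\{\,\}\mid\alpha\hk C\mid\Box C .
\]
A simple context transforms a team $T$ into a team $T_C$, where $T_{\{\,\}}=T$, $T_{\alpha\hk C}=(T|\alpha)_C$ and $T_{\Box C}=(R[T])_C$. Then
\begin{equation}\label{eq:context}
T\models C\{\phi\}\iff T_C\models\phi .
\end{equation}
Note that $C\{\alpha\}$ is classical whenever $\alpha$ is.

\begin{definition}
\emph{Reduced formulas} and their finite lists of \emph{tests} are generated as follows.
\begin{enumerate}
\item A classical formula $\alpha$ is reduced, with the test $\neg\alpha$.
\item An atom $D(\sa)$ is reduced, with the tests $\sa^\sx$ for all $\sx$.
\item If $\theta$ and $\theta'$ are reduced, so is $\theta\wedge\theta'$, with the tests of both.
\item If $\theta$ is reduced, so are $\alpha\hk\theta$ and $\Box\theta$. Their tests are the formulas $\alpha\wedge\tau$ and $\Diamond\tau$, respectively, for the tests $\tau$ of $\theta$.
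\end{enumerate}
If a formula can be generated in several ways, any of the resulting lists may be used.
\end{definition}

\begin{lemma}\label{lem:tests}
Two teams, possibly in different models, that meet the same tests of a reduced formula $\theta$ agree on $\theta$.
\end{lemma}
\begin{proof}
By induction on $\theta$. For (iv), note that $T|\alpha$ meets $\tau$ iff $T$ meets $\alpha\wedge\tau$, and that $R[T]$ meets $\tau$ iff $T$ meets $\Diamond\tau$.
\end{proof}

The next lemma shows that the truth of any formula is secured by finitely many worlds together with one classical condition on the others.

\begin{lemma}\label{lem:sandwich}
If $M,T\models\phi$, then there are a finite $F\subseteq T$ and a classical $\gamma$ with $T\models\gamma$ such that every team $S$ with $F\subseteq S\subseteq\tset\gamma$ satisfies $\phi$.
\end{lemma}
\begin{proof}
Call $(F,\gamma)$ a \emph{certificate} for $\phi$ at $T$. We argue by induction on $\phi$. If $\phi$ is classical or an atom, let $F\subseteq T$ meet all the tests that $T$ meets, let $\gamma$ be the conjunction of the negations of the other tests, and apply Lemma~\ref{lem:tests}. For a conjunction, take $(F_1\cup F_2,\gamma_1\wedge\gamma_2)$, where $(F_i,\gamma_i)$ are certificates for the conjuncts.

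For a disjunction witnessed by $T=T_1\cup T_2$, let $(F_i,\gamma_i)$ be certificates for the disjuncts at $T_i$, and take $(F_1\cup F_2,\gamma_1\vee\gamma_2)$. Given $S$, put $S_i:=S|\gamma_i$ in the lax case. In the strict case $F_1\cap F_2=\emptyset$, and we put $S_1:=(S|\gamma_1)\setminus F_2$ and $S_2:=S\setminus S_1$. In both cases $S=S_1\cup S_2$ and $F_i\subseteq S_i\subseteq\tset{\gamma_i}$.

For $\Box\psi$, $\Diamond\psi$ and $\Ds\psi$, let $(F',\gamma')$ be a certificate for $\psi$ at $R[T]$, at the witnessing successor team, and at the witnessing image $f[T]$, respectively. Choose a finite $F\subseteq T$ with $F'\subseteq R[F]$, and in the last case with $F'\subseteq f[F]$. Let $\gamma$ be $\Box\gamma'$ for the box and $\Diamond\gamma'$ for the diamonds. Suppose $F\subseteq S\subseteq\tset\gamma$. For the box, $R[S]$ lies between $F'$ and $\tset{\gamma'}$. For $\Diamond$, so does the successor team $R[S]|\gamma'$. For $\Ds$, so does the image of a successor function on $S$ that agrees with $f$ on $F$ and picks successors in $\tset{\gamma'}$ elsewhere.
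\end{proof}

\begin{definition}
Table~\ref{tab:unf} assigns to each formula $\phi$ of one of four forms, and to each sequence $\sa$ of classical \emph{witnesses} of the right length, an \emph{unfolding} $\unf\phi\sa$.
\end{definition}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l|l|l|}
\hline
Formula & Witnesses & Unfolding\\\hline
$\psi_1\vee\psi_2$ & $\alpha,\beta$ & $(\alpha\vee\beta)\wedge(\alpha\hk\psi_1)\wedge(\beta\hk\psi_2)$\\
$\psi_1\vs\psi_2$ & $\alpha$ & $(\alpha\hk\psi_1)\wedge(\neg\alpha\hk\psi_2)$\\
$\Diamond\psi$ & $\alpha$ & $\Diamond\alpha\wedge\Box(\alpha\hk\psi)$\\
$\Ds\theta$ & $\alpha,\sbb$ & $\Box(\alpha\hk\theta)\wedge\bigwedge_{\sx}\bigl(\sbb^\sx\to\Diamond(\alpha\wedge\st^\sx)\bigr)\wedge\bigwedge_{i}\bigl(\Diamond(\alpha\wedge\tau_i)\hk(\top\subseteq\beta_i)\bigr)$\\\hline
\end{tabular}
\caption{Unfoldings. In the last row $\theta$ is reduced with tests $\st=\tau_1\dots\tau_n$, $\sbb=\beta_1\dots\beta_n$, and $\sx$ ranges over $\{\top,\bot\}^n$.}
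\label{tab:unf}
\end{table}

In the first three rows the witnesses define the subteams or the successor team. In the last row, $\beta_i$ marks the worlds that are to be sent to a world satisfying $\tau_i$. The second conjunct says that this can be done inside $\tset\alpha$. The third says that the resulting image misses no test that $R[T]|\alpha$ meets.

\begin{lemma}\label{lem:witness}
Let $\phi$ have one of the forms in Table~\ref{tab:unf}.
\begin{enumerate}
\item In any model, a team that satisfies some $\unf\phi\sa$ satisfies $\phi$.
\item Let $M$ be a $\Lambda$-model and $M,T\models\phi$. Then there are admissible sets $A_1,\dots,A_m$ such that $M',T\models\unf\phi{\alpha_1\dots\alpha_m}$ whenever $M'$ is a model on the same frame that agrees with $M$ on the symbols of $\phi$ and gives each $\alpha_j$ the truth set $A_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) In the first three rows, use $T|\alpha\cup T|\beta$, $T|\alpha\cup T|\neg\alpha$ and $R[T]|\alpha$. In the last row, for $w\in T$ let $\sx$ be the unique sequence such that $w$ satisfies $\sbb^\sx$, and let $f(w)$ be a successor of $w$ satisfying $\alpha\wedge\st^\sx$. Then $f[T]\subseteq S:=R[T]|\alpha$, and $S\models\theta$. If $S$ meets $\tau_i$, then $T|\Diamond(\alpha\wedge\tau_i)$ is nonempty. By the third conjunct it contains a world $w$ satisfying $\beta_i$, and then $f(w)$ satisfies $\tau_i$. So $f[T]$ and $S$ meet the same tests, and $f[T]\models\theta$ by Lemma~\ref{lem:tests}.

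(ii) For the disjunctions, take a witnessing split $T=T_1\cup T_2$ and certificates $(F_i,\gamma_i)$ for $\psi_i$ at $T_i$. Put $G_i:=\tset{\gamma_i}$. For $\vee$, the sets $G_1,G_2$ work: they cover $T$, and $F_i\subseteq T\cap G_i\subseteq G_i$. For $\vs$, the finite sets $F_1,F_2$ are disjoint. As the frame is differentiated, some admissible $E$ includes $F_1$ and is disjoint from $F_2$. Then $A:=G_1\setminus(G_2\setminus E)$ works, since
\[
F_1\subseteq T\cap A\subseteq G_1\qquad\text{and}\qquad F_2\subseteq T\setminus A\subseteq G_2 .
\]
For $\Diamond\psi$, take $\tset{\gamma'}$, where $(F',\gamma')$ is a certificate for $\psi$ at a witnessing successor team.

Finally, let $f$ be a successor function with $f[T]\models\theta$. Let $\gamma$ be the conjunction of the $\neg\tau_i$ for those $\tau_i$ that $f[T]$ does not meet. Choose a finite $F\subseteq T$ such that $f[F]$ meets all the other tests. The admissible sets $Y_\sx:=\tset{\Diamond(\gamma\wedge\st^\sx)}$ cover $T$. For $w\in F$, let $\sx(w)$ be the sequence such that $f(w)$ satisfies $\st^{\sx(w)}$, so that $w\in Y_{\sx(w)}$. Choose pairwise disjoint admissible sets $E_w\ni w$ for $w\in F$.

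List first the sets $E_w\cap Y_{\sx(w)}$, labelled $\sx(w)$, and then the sets $Y_\sx$, labelled $\sx$. Let $Z_\sx$ consist of the worlds for which the first listed set containing them has label $\sx$. The sets $Z_\sx\subseteq Y_\sx$ are admissible and pairwise disjoint, they cover $T$, and $w\in Z_{\sx(w)}$ for $w\in F$. Interpret $\alpha$ by $\tset\gamma$ and $\beta_i$ by $\bigcup\{Z_\sx\mid x_i=\top\}$.

We check the three conjuncts. The team $R[T]|\gamma$ includes $f[T]$ and meets no further test, so it satisfies $\theta$. A world of $T$ satisfies $\sbb^\sx$ iff it lies in $Z_\sx$, which gives the second conjunct. If $T$ meets $\Diamond(\gamma\wedge\tau_i)$, then $f[T]$ meets $\tau_i$, so $f(w)$ satisfies $\tau_i$ for some $w\in F$. This $w$ satisfies both $\Diamond(\gamma\wedge\tau_i)$ and $\beta_i$, which gives the third.
\end{proof}

Unfolding can be carried out at any positive position.

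\begin{lemma}\label{lem:deep}
Let $\Phi$ be a positive context, and let $\phi$ have one of the forms in Table~\ref{tab:unf}.
\begin{enumerate}
\item In any model, a team that satisfies $\Phi\{\unf\phi\sa\}$ satisfies $\Phi\{\phi\}$.
\item Let $M$ be a $\Lambda$-model with $M,T\models\Phi\{\phi\}$, and let the witnesses $\spp$ be distinct symbols not in $\Phi\{\phi\}$. Then $M',T\models\Phi\{\unf\phi\spp\}$ for some $\Lambda$-model $M'$ that differs from $M$ only at $\spp$.
\item If $M_\Lambda,T\models\Phi\{\phi\}$, then $M_\Lambda,T\models\Phi\{\unf\phi\sa\}$ for some $\sa$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $M,T\models\Phi\{\chi\}$. Fix splits, successor teams and successor functions that witness this along the path to the hole. They determine a team $U$ with $M,U\models\chi$. By induction on $\Phi$, the same choices show that $M',T\models\Phi\{\chi'\}$ whenever $M'$ is on the same frame, agrees with $M$ on the symbols of $\Phi$, and has $M',U\models\chi'$. Now apply Lemma~\ref{lem:witness} at $U$. For (ii), give the symbols $\spp$ the values $A_j$. For (iii), recall that every admissible set of $M_\Lambda$ is the truth set of a classical formula.
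\end{proof}

A \emph{step} replaces $\Phi\{\phi\}$ by $\Phi\{\unf\phi\sa\}$. A \emph{normal form} of $\psi$ is a reduced formula obtained from $\psi$ by finitely many steps. It is \emph{generic} if the witnesses in each step are distinct symbols that have not occurred before.

Normal forms exist, however the witnesses are chosen. Indeed, go through the non-classical subformulas of $\psi$ from the inside out, and make one step at each whose main connective is a disjunction or a diamond. When a subformula is reached, its immediate subformulas have become reduced, so its unfolding is defined and reduced. Iterating Lemma~\ref{lem:deep} gives:

\begin{theorem}[Normal form]\label{thm:nf}
Let $\psi$ be a formula.
\begin{enumerate}
\item In any model, a team that satisfies a normal form of $\psi$ satisfies $\psi$.
\item Let $\psi^*$ be a generic normal form of $\psi$. If a team of a $\Lambda$-model satisfies $\psi$, then it satisfies $\psi^*$ in a $\Lambda$-model that differs only at the new symbols.
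\item A team of $M_\Lambda$ that satisfies $\psi$ satisfies some normal form of $\psi$.
\end{enumerate}
\end{theorem}

The only atoms that a step can introduce have the form $\top\subseteq\beta$, and they come from $\Ds$. Let $\Lg^+$ be $\Lg$ extended with these atoms if $\Lg$ has $\Ds$, and let $\Lg^+:=\Lg$ otherwise. Then $\Lg^+$ is closed under steps. For strict $\ML(\subseteq)$ we have $\Lg^+=\Lg$.

\begin{example}
The formulas $\Ds(\top\subseteq p\wedge\top\subseteq\neg p)$ and $\Diamond q\wedge\Diamond\neg q$ together entail $\Ds(\top\subseteq q\wedge\top\subseteq\neg q)$. The reason is that the first premise forces a nonempty team to contain two worlds. These worlds may satisfy the same classical formulas in $p$ and $q$, in which case no such formulas can witness the conclusion. The new symbols in a generic normal form of the premise tell the two worlds apart.
\end{example}

\section{Axiomatizations}\label{sec:ax}

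Fix a language $\Lg$ and a logic $\Lambda$. All formulas in this section belong to $\Lg^+$.

\subsection{Natural deduction}

Most rules for atoms are arguments by cases. We write
\[
\phi_1,\dots,\phi_m\ \rhd\ \pi_1,\dots,\pi_n
\]
for the following rule: given derivations of $\phi_1,\dots,\phi_m$, and for each $j$ a derivation of $\chi$ from the assumption $\pi_j$, infer $\chi$ and discharge the assumptions $\pi_j$. There is no restriction on $\chi$ or on the other assumptions. For $n=1$ this amounts to an ordinary inference, and for $n=0$ it yields any $\chi$.

\begin{definition}
The natural deduction system for $\Lg$ over $\Lambda$ has the rules of Table~\ref{tab:conn} and, for each atom of $\Lg^+$, the corresponding pair of rules of Table~\ref{tab:atoms}. The last pair in that table is used for atoms other than inclusion and independence. We write $\Gamma\vdash_\Lambda\psi$ if $\psi$ is derivable from assumptions in $\Gamma$.
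\end{definition}

\begin{table}[ht]
\centering
\begin{tabular}{|c|}
\hline\\[-1ex]
$\dfrac{\alpha_1\quad\cdots\quad\alpha_n}{\beta}\ \Lambda\,(1)\qquad
\dfrac{C\{\phi\}\quad C\{\psi\}}{C\{\phi\wedge\psi\}}\ {\wedge}\mathrm I\qquad
\dfrac{C\{\phi_1\wedge\phi_2\}}{C\{\phi_i\}}\ {\wedge}\mathrm E$\\[4ex]
$\dfrac{\Phi\{\unf\phi\sa\}}{\Phi\{\phi\}}\ \mathrm{UI}\qquad\qquad
\dfrac{\Phi\{\phi\}\qquad\begin{array}[b]{c}[\Phi\{\unf\phi\spp\}]\\ \vdots\\ \chi\end{array}}{\chi}\ \mathrm{UE}\,(2)$\\[4ex]
\parbox{0.88\linewidth}{\small (1) $\bigwedge_i\alpha_i\to\beta\in\Lambda$, where $n\geq 0$.\\ (2) The symbols $\spp$ are distinct and occur neither in $\Phi\{\phi\}$, nor in $\chi$, nor in the other undischarged assumptions of the subderivation.}\\[4ex]
\hline
\end{tabular}
\caption{Rules for the connectives. $C$ is a simple context and $\Phi$ a positive context.}
\label{tab:conn}
\end{table}

\begin{table}[ht]
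\centering\small
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|lrcl|}
\hline
${\subseteq}$E & $C\{\sa\subseteq\sbb\},\ C\{\neg\sbb^\sx\}$ & $\rhd$ & $C\{\neg\sa^\sx\}$\\
${\subseteq}$I & $C\{\sa^X\}$ & $\rhd$ & $C\{\sa\subseteq\sbb\},\ \bigl(C\{\neg\sbb^\sx\}\bigr)_{\sx\in X}$\\\hline
${\ind}$E & $C\{\sa\ind_\scc\sbb\},\ C\{\neg(\scc\sa\sbb)^{\sz\sx\sy}\}$ & $\rhd$ & $C\{\neg(\scc\sa)^{\sz\sx}\},\ C\{\neg(\scc\sbb)^{\sz\sy}\}$\\
${\ind}$I & $C\{(\scc\sa)^X\},\ C\{(\scc\sbb)^Y\}$ & $\rhd$ & $C\{\sa\ind_\scc\sbb\},\ \bigl(C\{\neg(\scc\sa\sbb)^{\sz\sx\sy}\}\bigr)_{\sz\sx\in X,\,\sz\sy\in Y}$\\\hline
$D$E\quad$(X\notin D)$ & $C\{D(\sa)\},\ C\{\sa^X\}$ & $\rhd$ & $\bigl(C\{\neg\sa^\sx\}\bigr)_{\sx\in X}$\\
$D$I\quad$(X\in D)$ & $C\{\sa^X\}$ & $\rhd$ & $C\{D(\sa)\},\ \bigl(C\{\neg\sa^\sx\}\bigr)_{\sx\in X}$\\\hline
\end{tabular}
\caption{Rules for the atoms.}
\label{tab:atoms}
\end{table}

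The rule $\Lambda$ involves classical formulas only, and any ordinary proof system for $\Lambda$ can take its place. The rules UI and UE are the introduction and elimination rules for the disjunctions and diamonds. The box needs no rule of its own, since it is absorbed into the contexts. The rule ${\ind}$E says that a combination of values can be absent only if one of its two halves is absent. The rule ${\ind}$I says that if the values of the two halves lie in $X$ and $Y$, then either independence holds or some combination from $X$ and $Y$ is absent. As in first-order logic, the symbols $\spp$ in UE can be renamed, so derivations can be composed.

\begin{example}
We derive $p\ind q$ from $p\ind p$, with empty condition $\scc$. Since $\neg(p\wedge\neg p)\in\Lambda$, the rule ${\ind}$E leaves the cases $\neg p$ and $p$. These are symmetric, so assume $p$. The rule ${\ind}$I with $X=\{\top\}$ and $Y=\{\top,\bot\}$ leaves, besides the goal, the symmetric cases $\neg(p\wedge q)$ and $\neg(p\wedge\neg q)$. In the first we obtain $\neg q$, and ${\ind}$I with $Y=\{\bot\}$ leaves only the case $\neg(p\wedge\neg q)$. This yields $\bot$, and ${\ind}$I with $X=Y=\emptyset$ then gives $p\ind q$.
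\end{example}

\begin{theorem}[Soundness]\label{thm:sound}
If $\Gamma\vdash_\Lambda\psi$, then $\Gamma\models_\Lambda\psi$.
\end{theorem}
\begin{proof}
The rule $\Lambda$ is sound world by world, and the conjunction rules are sound by \eqref{eq:context}. For Table~\ref{tab:atoms}, put $S:=T_C$. By \eqref{eq:context}, $T\models C\{\sa^X\}$ iff $\sa[S]\subseteq X$, and $T\models C\{\neg\sa^\sx\}$ iff $\sx\notin\sa[S]$. The definitions of the atoms now show that a team satisfying all formulas to the left of $\rhd$ satisfies one to the right. The rule UI is sound by Lemma~\ref{lem:deep}(i).

For UE, suppose that $M,T$ satisfies $\Phi\{\phi\}$ and the other assumptions of the subderivation. Take $M'$ from Lemma~\ref{lem:deep}(ii). Those assumptions remain true in $M'$, so $M',T\models\chi$. Since $\spp$ does not occur in $\chi$, also $M,T\models\chi$.
\end{proof}

For completeness, we first treat reduced formulas.

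\begin{lemma}\label{lem:truth}
Let $\Sigma$ be maximal among the sets of formulas with $\Sigma\nvdash_\Lambda\psi$, and let $\Theta$ be the set of its classical members. Then $\Theta$ is a $\Lambda$-theory, and for every reduced $\theta$,
\[
\theta\in\Sigma\iff M_\Lambda,T_\Theta\models\theta .
\]
\end{lemma}
\begin{proof}
By maximality, $\Sigma,\pi\vdash_\Lambda\psi$ for every $\pi\notin\Sigma$. Hence $\Sigma$ is closed under derivability, and $\Theta$ is a $\Lambda$-theory. Moreover, if $\Sigma$ contains the left side of a rule of Table~\ref{tab:atoms}, it contains a member of the right side, since otherwise that rule would derive $\psi$.

Put $T:=T_\Theta$. We show by induction on $\theta$ that, for all simple $C$,
\[
C\{\theta\}\in\Sigma\iff T_C\models\theta .
\]
For classical $\theta$ this follows from \eqref{eq:theory} and \eqref{eq:context}, and we use this case freely below. For a conjunction, use ${\wedge}$I and ${\wedge}$E. For $\alpha\hk\theta'$ and $\Box\theta'$, apply the induction hypothesis with the simple contexts $C\{\alpha\hk\{\,\}\}$ and $C\{\Box\{\,\}\}$. For the atoms, put $S:=T_C$.

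Suppose that $C\{\sa\subseteq\sbb\}\in\Sigma$ and $\sx\notin\sbb[S]$. Then $C\{\neg\sbb^\sx\}\in\Sigma$, so $C\{\neg\sa^\sx\}\in\Sigma$ by ${\subseteq}$E, and $\sx\notin\sa[S]$. Conversely, suppose that $S\models\sa\subseteq\sbb$, and apply ${\subseteq}$I with $X:=\sa[S]$. Its premise is in $\Sigma$, and no $C\{\neg\sbb^\sx\}$ with $\sx\in X$ is. So $C\{\sa\subseteq\sbb\}\in\Sigma$.

Suppose that $C\{\sa\ind_\scc\sbb\}\in\Sigma$ and $\sz\sx\sy\notin(\scc\sa\sbb)[S]$. Then ${\ind}$E shows that $\sz\sx\notin(\scc\sa)[S]$ or $\sz\sy\notin(\scc\sbb)[S]$. Conversely, suppose that $S\models\sa\ind_\scc\sbb$, and apply ${\ind}$I with $X:=(\scc\sa)[S]$ and $Y:=(\scc\sbb)[S]$. Its premises are in $\Sigma$, and all the classical cases are false in $T$. So $C\{\sa\ind_\scc\sbb\}\in\Sigma$.

For any other atom $D(\sa)$, put $X:=\sa[S]$. Then $C\{\sa^X\}\in\Sigma$, and no $C\{\neg\sa^\sx\}$ with $\sx\in X$ is in $\Sigma$. If $X\in D$, then $D$I gives $C\{D(\sa)\}\in\Sigma$. If $X\notin D$, then $D$E gives $C\{D(\sa)\}\notin\Sigma$.
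\end{proof}

\begin{theorem}[Completeness]\label{thm:nd}
If $\Gamma\models_\Lambda\psi$, then $\Gamma\vdash_\Lambda\psi$. Moreover, if $\Gamma\nvdash_\Lambda\psi$, then there is a countermodel on the frame of $M_\Lambda$.
\end{theorem}
\begin{proof}
Suppose that $\Gamma\nvdash_\Lambda\psi$. We may assume that infinitely many symbols do not occur in $\Gamma\cup\{\psi\}$. Otherwise, apply an injection $\rho:\Prop\to\Prop$ whose range has infinite complement. This preserves underivability, because a derivation is finite and can be renamed back by a permutation. A countermodel for the renamed formulas, with valuation $V$, gives one for the original formulas, with valuation $V\circ\rho$.

For each $\phi\in\Gamma$ choose a generic normal form $\phi^*$. Do this so that the sets of new symbols are pairwise disjoint and avoid $\Gamma\cup\{\psi\}$. Put $\Gamma^*:=\{\phi^*\mid\phi\in\Gamma\}$. Then $\Gamma^*\nvdash_\Lambda\psi$. For if $\phi_1^*,\dots,\phi_n^*\vdash_\Lambda\psi$, we can undo the steps leading to each $\phi_j^*$, last step first, by applications of UE. The choice of the new symbols guarantees the side condition, and we obtain $\phi_1,\dots,\phi_n\vdash_\Lambda\psi$.

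Extend $\Gamma^*$ to a maximal $\Sigma$ with $\Sigma\nvdash_\Lambda\psi$, and let $T:=T_\Theta$ be as in Lemma~\ref{lem:truth}. Then $T$ satisfies $\Gamma^*$, and hence $\Gamma$ by Theorem~\ref{thm:nf}(i). Suppose that $T\models\psi$. By Theorem~\ref{thm:nf}(iii), $T$ satisfies a normal form $\theta$ of $\psi$, and $\theta\in\Sigma$ by Lemma~\ref{lem:truth}. But $\theta\vdash_\Lambda\psi$ by repeated use of UI, a contradiction. So $T\not\models\psi$.
\end{proof}

\begin{remark}
For lax languages, fresh symbols can be avoided. The formula $\gamma$ constructed in Lemma~\ref{lem:sandwich} uses only symbols of $\phi$, and its modal depth is at most that of $\phi$. The lax witnesses in Lemma~\ref{lem:witness}(ii) are truth sets of such formulas, of which there are finitely many up to equivalence. So the rule $\Phi\{\phi\}\rhd(\Phi\{\unf\phi\sa\})_\sa$, with $\sa$ ranging over sequences from a finite set of representatives, is sound. It can replace UE. In the completeness proof, extend $\Gamma$ itself to $\Sigma$. By the new rule, $\Sigma$ contains a normal form of each of its members, so again $T$ satisfies $\Gamma$.
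\end{remark}

\subsection{A cut-free sequent calculus}

A \emph{sequent} $\Gamma\Rightarrow\Delta$ is a pair of finite sets of formulas. A team \emph{falsifies} it if it satisfies all members of $\Gamma$ and no member of $\Delta$. The calculus is shown in Table~\ref{tab:seq}. It has no cut rule, and it treats all atoms alike.

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|}
\hline\\[-1ex]
$\Gamma,\alpha_1,\dots,\alpha_n\Rightarrow\beta,\Delta\quad\mathrm{Ax}\qquad(\text{if }\bigwedge_i\alpha_i\to\beta\in\Lambda)$\\[2.5ex]
$\dfrac{\Gamma,C\{\phi\},C\{\psi\}\Rightarrow\Delta}{\Gamma,C\{\phi\wedge\psi\}\Rightarrow\Delta}\ {\wedge}\mathrm L\qquad
\dfrac{\Gamma\Rightarrow C\{\phi\},\Delta\qquad\Gamma\Rightarrow C\{\psi\},\Delta}{\Gamma\Rightarrow C\{\phi\wedge\psi\},\Delta}\ {\wedge}\mathrm R$\\[3.5ex]
$\dfrac{\mathcal S_X\ \text{ for all }X\in D}{\Gamma,C\{D(\sa)\}\Rightarrow\Delta}\ D\mathrm L\qquad
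\dfrac{\mathcal S_X\ \text{ for all }X\notin D}{\Gamma\Rightarrow C\{D(\sa)\},\Delta}\ D\mathrm R$\\[3.5ex]
$\dfrac{\Gamma,\Phi\{\unf\phi\spp\}\Rightarrow\Delta}{\Gamma,\Phi\{\phi\}\Rightarrow\Delta}\ \mathrm{UL}\qquad
\dfrac{\Gamma\Rightarrow\Phi\{\unf\phi\sa\},\Delta}{\Gamma\Rightarrow\Phi\{\phi\},\Delta}\ \mathrm{UR}$\\[3ex]
\hline
\end{tabular}
\caption{The sequent calculus. Here $\mathcal S_X$ is the sequent $\Gamma,C\{\sa^X\}\Rightarrow(C\{\neg\sa^\sx\})_{\sx\in X},\Delta$. In UL, the symbols $\spp$ are distinct and do not occur in the conclusion.}
\label{tab:seq}
\end{table}

\begin{theorem}\label{thm:seq}
For arbitrary sets $\Gamma$ and $\Delta$, we have $\Gamma\models_\Lambda\Delta$ iff $\Gamma_0\Rightarrow\Delta_0$ is derivable for some finite $\Gamma_0\subseteq\Gamma$ and $\Delta_0\subseteq\Delta$. If there is no such derivation, there is a countermodel on the frame of $M_\Lambda$. In particular, cut is admissible.
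\end{theorem}
\begin{proof}
A team $T$ falsifies $\mathcal S_X$ iff it falsifies $\Gamma\Rightarrow\Delta$ and $\sa[T_C]=X$. Hence, for each of ${\wedge}$L, ${\wedge}$R, $D$L and $D$R, a team falsifies the conclusion iff it falsifies some premise. The remaining rules are sound as in Theorem~\ref{thm:sound}.

For completeness, we first claim that a sequent of reduced formulas that no team $T_\Theta$ falsifies is derivable. Fix a way of generating each of its formulas, and use induction on the total number of atoms and conjunction steps in these generations. If the number is positive, some formula has the form $C\{\theta\wedge\theta'\}$ or $C\{D(\sa)\}$ according to its generation. Apply the corresponding rule backwards. Each premise consists of reduced formulas, has a smaller number, and is falsified by no $T_\Theta$. If the number is zero, all formulas are classical. Let $\Theta$ be the $\Lambda$-theory generated by the antecedent. By \eqref{eq:theory}, some member of the succedent lies in $\Theta$, so the sequent is an instance of Ax. This proves the claim.

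Now suppose that there is no countermodel to $\Gamma\models_\Lambda\Delta$ on the frame of $M_\Lambda$. Rename symbols and choose $\Gamma^*$ as in Theorem~\ref{thm:nd}, with new symbols that avoid $\Gamma\cup\Delta$. Let $\Delta^*$ be the set of all normal forms of members of $\Delta$. By Theorem~\ref{thm:nf}(i) and (iii), every $T_\Theta$ that satisfies $\Gamma^*$ satisfies a member of $\Delta^*$.

The $\Lambda$-theories form a closed, hence compact, subset of the Cantor space of all sets of classical formulas. For reduced $\theta$, the set $\{\Theta\mid T_\Theta\models\theta\}$ is clopen in it. Indeed, by Lemma~\ref{lem:tests} and \eqref{eq:theory}, membership depends only on which negations of tests of $\theta$ lie in $\Theta$. So there are finite $\Gamma_0^*\subseteq\Gamma^*$ and $\Delta_0^*\subseteq\Delta^*$ such that no $T_\Theta$ falsifies $\Gamma_0^*\Rightarrow\Delta_0^*$. This sequent is derivable by the claim. Applications of UR turn $\Delta_0^*$ into a finite $\Delta_0\subseteq\Delta$. After that the new symbols of $\Gamma^*$ no longer occur on the right, and applications of UL turn $\Gamma_0^*$ into a finite $\Gamma_0\subseteq\Gamma$.
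\end{proof}

\begin{remark}\label{rem:macro}
When $\Lg\neq\Lg^+$, the auxiliary atoms can be kept out of the sequents at the price of larger rules. Merge into one inference the steps that lead backwards from a formula to a normal form and then, by the ${\wedge}$- and $D$-rules, to classical formulas. The new formulas in the premises of such an inference are all classical. The derivation constructed above can be arranged into inferences of this kind: reading upwards, treat the members of $\Gamma_0$ one at a time, and then those of $\Delta_0^*$.
\end{remark}

\subsection{Kripke frames}

Recall that $\Lambda$ is \emph{Kripke complete} if every $\Lambda$-consistent formula is satisfiable on a Kripke frame for $\Lambda$. It is \emph{strongly Kripke complete} if the same holds for every $\Lambda$-consistent set.

\begin{theorem}\label{thm:kripke}\
\begin{enumerate}
\item If $\Lambda$ is canonical, then $\models_\Lambda$ and $\models^{\mathrm{Kr}}_\Lambda$ coincide for every language.
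\item For a lax language, they coincide on finite sets iff $\Lambda$ is Kripke complete, and on all sets iff $\Lambda$ is strongly Kripke complete.
\end{enumerate}
\end{theorem}
\begin{proof}
Kripke frames are differentiated, so $\models_\Lambda$ is included in $\models^{\mathrm{Kr}}_\Lambda$. Item (i) follows from Theorem~\ref{thm:seq}, since satisfaction does not refer to the admissible sets.

In (ii), necessity follows by taking $\Gamma$ classical and $\Delta=\{\bot\}$. For sufficiency we use bisimulation invariance \cite{kmsv15}: if each world of either of two teams is $k$-bisimilar over a finite $\mathsf X\subseteq\Prop$ to a world of the other, then the teams agree on all lax formulas over $\mathsf X$ of modal depth at most $k$. This is proved there for classical atoms and the lax connectives together with Boolean negation. It covers our atoms, since $D(\sa)$ is a Boolean combination of the formulas $\neg\sa^\sx$.

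Let a team $T$ of a $\Lambda$-model be a countermodel for $\Gamma,\Delta$. If these sets are finite, let $\mathsf X$ and $k$ bound their symbols and their depth. For each $w\in T$, the Hintikka formula that characterizes $w$ up to $k$-bisimilarity over $\mathsf X$ is $\Lambda$-consistent. So it holds at a point of a model on a Kripke frame for $\Lambda$. In the disjoint union of these models, the chosen points form a countermodel. (If $T=\emptyset$, use the empty team in any such model.) For arbitrary $\Gamma,\Delta$, choose points that satisfy the whole classical theory of $w$. They are $k$-bisimilar to $w$ for all $k$ and all finite $\mathsf X$.
\end{proof}

Taking $\Lambda=\K$, or classical propositional logic, we obtain the following.

\begin{cor}
The rules of Tables~\ref{tab:conn} and~\ref{tab:atoms} are sound and strongly complete, for the usual entailment relation, for each of these logics, with derivations in the language of the logic itself:
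\begin{enumerate}
\item modal independence logic, with or without complex arguments in the atoms;
\item propositional independence logic and propositional inclusion logic, in lax and in strict semantics, with or without complex arguments;
\item $\ML(\subseteq)$, with or without independence atoms, in lax and in strict semantics.
\end{enumerate}
\end{cor}

The lax case of (iii) without independence atoms is the logic axiomatized, by different rules, in \cite{ahy}. We next show that Theorem~\ref{thm:kripke}(ii) has no strict counterpart.

\begin{proposition}\label{prop:fmp}
There are a logic $\Lambda$ with the finite model property and formulas $\alpha,\psi$ of strict $\ML(\subseteq)$ such that $\alpha\models^{\mathrm{Kr}}_\Lambda\psi$ but $\alpha\nvdash_\Lambda\psi$.
\end{proposition}
\begin{proof}
For $n\geq2$, let $\mathfrak F_n$ have the worlds $0,\dots,n+1$ and $r$. A number sees exactly the smaller numbers, and $r$ sees exactly $n$ and $n+1$. Let $\Lambda$ be the logic of these frames, and put
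\[
\alpha:=\Box p\wedge\Diamond\Diamond\neg p\wedge\Box(\Diamond\Box\bot\wedge\Diamond\Diamond\top),\qquad
\psi:=\Box\Ds(\top\subseteq\Box\bot\wedge\top\subseteq\Diamond\top).
\]
The logic $\Lambda$ contains
\[
\Box\bigl(\Box(\Box q\to q)\to\Box q\bigr)\qquad\text{and}\qquad(\Box p\wedge\Diamond\Diamond\neg p)\to\Diamond(q\to\Diamond q).
\]
For the second formula, note that its antecedent can hold only at $r$, and that $q\to\Diamond q$ holds at $n$ or at $n+1$.

Let $w$ satisfy $\alpha$ in a model on a Kripke frame for $\Lambda$. Then $w$ has a successor $v$, which is irreflexive by the first formula. If $v$ were the only successor, interpreting $q$ by $\{v\}$ would refute the second formula. So if $T\models\alpha$ and $T\neq\emptyset$, then $R[T]$ has at least two worlds. Each world of $R[T]$ sees both a world satisfying $\Box\bot$ and a world satisfying $\Diamond\top$, so $T\models\psi$. The empty team also satisfies $\psi$. Hence $\alpha\models^{\mathrm{Kr}}_\Lambda\psi$.

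Now consider the frame on $\mathbb N\cup\{\infty,r\}$ in which a number sees the smaller numbers, $\infty$ sees $\mathbb N\cup\{\infty\}$, and $r$ sees only $\infty$. Call $A$ admissible if either $A\cap\mathbb N$ is finite and $\infty\notin A$, or $A\cap\mathbb N$ is cofinite and $\infty\in A$. This is a differentiated general frame. Under an admissible valuation, each classical formula has the same truth value at all large numbers as at $\infty$. Restrict the valuation to $\mathfrak F_n$. Truth at the numbers is unchanged, and by induction each classical formula keeps its truth value at $r$ for all large $n$. So a formula refuted in the general frame is refuted in some $\mathfrak F_n$, and the general frame validates $\Lambda$. Make $p$ false only at $0$. Then $\{r\}\models\alpha$, but $\{r\}\not\models\psi$, because $R[\{r\}]$ is a singleton. By soundness, $\alpha\nvdash_\Lambda\psi$.
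\end{proof}

\section{Decidability and Boolean negation}\label{sec:neg}

In this section we work over all Kripke models. Although strict formulas can count worlds, the normal form bounds the size of countermodels.

\begin{proposition}\label{prop:dec}
For finite sets $\Gamma,\Delta$ of formulas, it is decidable whether $\Gamma\models^{\mathrm{Kr}}_\K\Delta$.
\end{proposition}
\begin{proof}
It suffices to bound the size of a countermodel computably. Suppose that there is one, and choose $\Gamma^*$ with new symbols that avoid $\Gamma\cup\Delta$. By Theorem~\ref{thm:nf}(ii), some $M,T$ satisfies $\Gamma^*$ and no member of $\Delta$. Let $\mathsf X$ be the set of symbols in $\Gamma^*\cup\Delta$, and let $k$ bound the modal depth of $\Delta$ and of the tests of $\Gamma^*$.

For $j\leq k$, let $h_j(w)$ be the pair consisting of $j$ and the class of $w$ under $j$-bisimilarity over $\mathsf X$. These pairs form a model $N$ of computably bounded size. Its valuation on $\mathsf X$ is inherited from $M$, the world $h_{j+1}(w)$ sees exactly the worlds $h_j(v)$ with $wRv$, and $h_0(w)$ sees nothing. The worlds $w$ and $h_j(w)$ agree on classical formulas over $\mathsf X$ of depth at most $j$. By Lemma~\ref{lem:tests}, $h_k[T]$ satisfies $\Gamma^*$, and hence $\Gamma$.

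It remains to show that $N,h_j[S]\models\phi$ implies $M,S\models\phi$, for all teams $S$ and all $\phi$ over $\mathsf X$ of depth at most $j$. We use induction on $\phi$. Classical formulas, atoms and conjunctions are immediate. For the disjunctions, take preimages of the two parts, which preserves disjointness. For the box, the image of $h_j[S]$ in $N$ is $h_{j-1}[R[S]]$. For $\Diamond$, pull a successor team $U$ back to $R[S]\cap h_{j-1}^{-1}[U]$. For $\Ds$, given a successor function $f$ on $h_j[S]$, choose for each $w\in S$ a successor $g(w)$ with $h_{j-1}(g(w))=f(h_j(w))$. Then $h_{j-1}[g[S]]=f[h_j[S]]$.
\end{proof}

Now add \emph{Boolean negation}, with $T\models\bn\phi$ iff $T\not\models\phi$. In lax semantics the resulting logic is axiomatizable \cite{luck18} and decidable \cite{luck19}. L\"uck \cite[Section 9]{luck19} extends his lower complexity bounds to strict semantics and observes that his upper bound does not apply there. We show that there is no such upper bound. The way of quantifying over part of a team is adapted from \cite{luck19}. The new point is that strict disjunction can express that two worlds share a successor.

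\begin{theorem}\label{thm:neg}
The set of valid formulas built from classical formulas with $\bn$, $\wedge$, $\vs$ and $\Box$ is not arithmetical, even for modal depth one. In particular, it has no sound and complete effective axiomatization.
\end{theorem}
\begin{proof}
The set of monadic second-order sentences true in all nonempty simple graphs is not arithmetical. This is standard: $(\mathbb N,+,\times)$ is characterized by a monadic second-order sentence and can be defined by first-order formulas on a set of vertices of a graph (see \cite[Section 5.5]{hodges93}). We reduce this set to validity.

Let $\sigma$ be such a sentence, written with $\neg,\wedge,\exists$. Let $v_1,\dots,v_m$, with $m\geq1$, be its individual and set variables, each quantified exactly once. We may assume that no atomic subformula contains the same variable twice, since such subformulas can be replaced by truth constants. Take symbols $c_1,\dots,c_m,e$, and put
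\[
\NE:=\bn\bot,\qquad\One:=\NE\wedge\bn(\NE\vs\NE),\qquad\Two:=\One\vs\One .
\]
The last two formulas say that the team has exactly one and exactly two worlds. Note that $S\models\alpha\vs\phi$ iff $\phi$ holds after some worlds satisfying $\alpha$ are deleted from $S$. For $i\neq j$, put
\begin{align*}
\Same_{ij}&:=\top\vs\bigl((c_i\hk\One)\wedge(c_j\hk\One)\wedge((c_i\vee c_j)\hk\Box\One)\bigr),\\
\Adj_{ij}&:=\bn\Same_{ij}\wedge\Bigl(e\vs\bigl((e\hk(\One\wedge\Box\Two))\wedge((e\vee c_i\vee c_j)\hk\Box\Two)\bigr)\Bigr).
\end{align*}
Let $\phi_0$ be the conjunction of the following formulas:
\begin{enumerate}
\item the classical formula saying that no two of $c_1,\dots,c_m,e$ hold together;
\item $\bn\bigl(\top\vs(\One\wedge c_i\wedge\bn\Box\One)\bigr)$ for all $i$;
\item $c_1\hk\NE$, and $\bn\bigl(c_i\vs((c_i\hk\One)\wedge\bn\Same_{ij})\bigr)$ for all $i\neq j$.
\end{enumerate}

Suppose that $T$ satisfies (i) and (ii). By (ii), each world of $T|c_i$ has exactly one successor. Hence, for $S\subseteq T$,
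\[
S\models\Same_{ij}\iff R[S|c_i]\cap R[S|c_j]\neq\emptyset .
\]
So (iii) says that all the sets $R[T|c_i]$ are equal to one nonempty set $U$. For $T\models\phi_0$, let $G_T$ be the graph on $U$ in which distinct $u,u'$ are adjacent iff $\{u,u'\}$ is the set of successors of some world in $T|e$. Every nonempty graph is of this form. Indeed, let $T$ consist of a $c_i$-world pointing to $u$ for each $i$ and each vertex $u$, and of an $e$-world pointing to the two ends of each edge.

Suppose that $T|e\subseteq S\subseteq T$, and that $S|c_i$ and $S|c_j$ are singletons whose successors are $u$ and $u'$. Then $S\models\Adj_{ij}$ iff $u\neq u'$ and some world of $T|e$ has two successors which, together with $u$ and $u'$, form a two-element set. This holds iff $u$ and $u'$ are adjacent in $G_T$.

Define a translation $\delta\mapsto\delta'$ on the subformulas of $\sigma$. Send $v_i=v_j$ and $v_i\in v_j$ to $\Same_{ij}$, and send adjacency to $\Adj_{ij}$. Translate negation by $\bn$ and conjunction by $\wedge$, and put
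\[
(\exists v_i\,\delta)':=\begin{cases}c_i\vs\delta'&\text{if $v_i$ is a set variable,}\\ c_i\vs((c_i\hk\One)\wedge\delta')&\text{if $v_i$ is an individual variable.}\end{cases}
\]
Let $T\models\phi_0$. Consider teams $S\subseteq T$ that include $T|e$, that include $T|c_i$ for each $v_i$ bound in $\delta$, and in which $S|c_i$ is a singleton for each individual variable $v_i$ free in $\delta$. By induction on $\delta$, such a team satisfies $\delta'$ iff $\delta$ holds in $G_T$ when each free $v_i$ is interpreted by $R[S|c_i]$, or by its only element. The atomic cases were checked above. In the quantifier step, the translation replaces $T|c_i$ by an arbitrary subset, or singleton subset, and changes nothing else. The images of these subsets are exactly the subsets, or singleton subsets, of $U$.

Thus $T\models\sigma'$ iff $G_T\models\sigma$. So $\sigma$ is true in all nonempty graphs iff $\bn(\phi_0\wedge\bn\sigma')$ is valid, and this formula has modal depth one.
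\end{proof}

\section{Concluding remarks and directions for further research}\label{sec:concl}

The completeness theorem of \cite{ahy} extends to all dependency atoms, to all normal modal logics and to strict semantics, and it has a cut-free sequent version. This settles the axiomatization problem for modal and propositional independence logic. Theorem~\ref{thm:neg} shows that in strict semantics the extension must stop short of Boolean negation. We have not treated the might operators of \cite{ahy}, except on classical arguments, where they are atoms.

One case of the theorem is less satisfactory than the others. For a language with $\Ds$ but without the atoms $\top\subseteq\alpha$, our natural deduction derivations leave the language. Remark~\ref{rem:macro} repairs this only for the sequent calculus. We do not know a natural single-conclusion system in the original language, for example for modal independence logic with the strict diamond.

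It would also be useful to characterize the logics $\Lambda$ for which the strict systems are Kripke complete. Canonicity is sufficient and the finite model property is not. Finally, our proof that cut is admissible is semantic, and the bound in Proposition~\ref{prop:dec} is not elementary. A syntactic cut elimination procedure, and a bound on the size of the witnesses needed in UR, would be natural steps towards the exact complexity of entailment.

\end{document}
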